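\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ev}{\mathrm E}
\newcommand{\pr}{\mathrm P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Airy}{\operatorname{Airy}}
\newcommand{\Bessel}{\operatorname{Bessel}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\sW}{\mathsf W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}

\title{The lower edge of beta-ensembles:\\ universality for all parameters and all temperatures}
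\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all scaling limits of the smallest point of the size $n$ beta-ensemble with weight $x^{\frac\beta2(a+1)-1}e^{-V(x)}$ when $\beta$, $a$ and $V$ depend on $n$ in an arbitrary way. Our only assumption is that $xV'(x)$ is non-negative, convex and vanishes at $0$. There are seven regimes. Neither the regime nor the limit depends on $V$, or on how the parameters compare with $n$. In particular, we prove universality of the $\Airy_\beta$ limit whenever $a_n\to\infty$, and we obtain Poisson and Gaussian edge statistics for $\beta_n\to0$ and $\beta_n\to\infty$ with no condition on the rates. As a consequence, the standardized logarithm of the smallest point is approximated in total variation by that of the $\Bessel_{\beta,a}$ process, uniformly over all $\beta>0$, $a>-1$ and $V$. The proofs combine monotone couplings with loop equations.
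\end{abstract}

\section{Introduction}

For $\beta>0$, $a>-1$ and a potential $V$, consider random points $0<\lambda_1<\dots<\lambda_n$ with density
\begin{equation}\label{eq:pdf}
\frac1Z\prod_{j<k}(\lambda_k-\lambda_j)^\beta\prod_{k=1}^n\lambda_k^{\alpha-1}e^{-V(\lambda_k)},\qquad \alpha=\tfrac\beta2(a+1).
\end{equation}
The choice $V(x)=\beta x/2$ gives the Laguerre beta-ensemble. We are interested in the lowest points as $n\to\infty$.

For the classical weights and fixed $\beta$ the limits are known. We write $\Airy_\beta$ for the increasing sequence of eigenvalues of the stochastic Airy operator $-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}B'_x$, and $\Bessel_{\beta,a}$ for that of the stochastic Bessel operator of \cite{RR}. Convergence of sequences always refers to finite dimensional distributions.

\begin{thmx}[Soft edge, \cite{RRV}]\label{thm:A}
Fix $\beta$, and let $g_1<\dots<g_n$ have density proportional to $\prod_{j<k}(g_k-g_j)^\beta\prod_k e^{-\beta g_k^2/4}$. Then $(n^{1/6}(g_j+2\sqrt n))_j\Rightarrow\Airy_\beta$.
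\end{thmx}

\begin{thmx}[Hard edge, \cite{RR}]\label{thm:B}
For the Laguerre ensemble with fixed $\beta$ and $a$ we have $(n\lambda_j)_j\Rightarrow\Bessel_{\beta,a}$.
\end{thmx}

\begin{thmx}[Lower soft edge, \cite{RRV,LVX}]\label{thm:C}
For the Laguerre ensemble with fixed $\beta$ and $a=a_n\to\infty$ we have $((\lambda_j-\mu_n)/\ell_n)_j\Rightarrow\Airy_\beta$, where
\begin{equation}\label{eq:lagconst}
\mu_n=(\sqrt{n+a}-\sqrt n)^2,\qquad \ell_n=\mu_n^{2/3}(n(n+a))^{-1/6}.
\end{equation}
\end{thmx}

The range $1\ll a_n\ll n$ of Theorem \ref{thm:C} is the recent result of Li, Valk\'o and Xu \cite{LVX}, and it was the last open case for the Laguerre ensemble at fixed temperature. Their proof uses the independence of the entries of the bidiagonal matrix model, with two different arguments according to the growth of $a_n$. Two questions remain. Is the picture given by Theorems \ref{thm:B} and \ref{thm:C} universal in $V$? And what replaces it when $\beta$ also varies? We answer both for the following class of potentials.

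Let $\cV$ be the set of functions
\[
V(x)=\int_0^x u(y)\,\frac{dy}y,
\]
where $u:[0,\infty)\to[0,\infty]$ is convex, finite near $0$, not identically zero, and $u(0)=0$. Thus $u=xV'$. The class contains all polynomials with non-negative coefficients (up to an additive constant), the Freud potentials $x^p$ with $p\ge1$, and the Jacobi potentials $-p\log(1-x)$ on $[0,1)$ with $p\ge0$. It is closed under sums, positive multiples and dilations, and its definition involves no constants.

For a random variable $X$ write $X^\circ=(X-\ev X)/\sd(X)$. Let $\Lambda_{\beta,a}$ be the smallest point of $\Bessel_{\beta,a}$. Our first result is a universality theorem that is uniform over the whole parameter space.

\begin{theorem}[Uniform universality]\label{thm:uniform}
\[
\lim_{n\to\infty}\ \sup_{\beta>0,\ a>-1,\ V\in\cV}\ d_{TV}\big((\log\lambda_1)^\circ,\ (\log\Lambda_{\beta,a})^\circ\big)=0 .
\]
\end{theorem}

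It follows from a complete list of the scaling limits. Below, $\mathbf e_1,\mathbf e_2,\dots$ are independent exponential random variables with mean one.

\begin{theorem}[All limits at the lower edge]\label{thm:main}
Consider \eqref{eq:pdf} with parameters $\beta_n,a_n$ and any $V_n\in\cV$. Assume that
\[
\beta_n\to\beta_*\in[0,\infty],\qquad a_n\to a_*\in[-1,\infty],\qquad \alpha_n\to\alpha_*\in[0,\infty].
\]
Then there are positive constants $\mu_n,\ell_n,\gamma_n$ for which the following hold.
\begin{enumerate}[(i)]
\item If $0<\beta_*<\infty$ and $a_*=\infty$, then $((\lambda_j-\mu_n)/\ell_n)_j\Rightarrow\Airy_{\beta_*}$, and $\ell_n/\mu_n\to0$.
\item If $0<\beta_*<\infty$ and $-1<a_*<\infty$, then $(\lambda_j/\ell_n)_j\Rightarrow\Bessel_{\beta_*,a_*}$.
\item If $\beta_*=0$ and $a_*=\infty$, then $((\lambda_j/\ell_n)^{\gamma_n})_j\Rightarrow(\mathbf e_1+\dots+\mathbf e_j)_j$. Here $\gamma_n=\alpha_n$ if $\alpha_*<\infty$, and $\gamma_n\to\infty$ if $\alpha_*=\infty$.
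\item If $\beta_*=0$ and $-1<a_*<\infty$, then
$\displaystyle\Big(\frac{\beta_n}2\log\frac{\ell_n}{\lambda_j}\Big)_j\Rightarrow\Big(\sum_{k\ge j}\frac{\mathbf e_k}{k(k+a_*)}\Big)_j$.
\item If $\beta_*=\alpha_*=\infty$, then $(\lambda_1-\mu_n)/\ell_n\Rightarrow N(0,1)$, and $\ell_n/\mu_n\to0$.
\item If $\beta_*=\infty$ and $0<\alpha_*<\infty$, then $\lambda_1/\ell_n$ converges to the Gamma law with shape $\alpha_*$ and scale $1$.
\item If $a_*=-1$ and $\alpha_*=0$, then $\alpha_n\log(\ell_n/\lambda_1)\Rightarrow\mathbf e_1$.
\end{enumerate}
\end{theorem}

Every sequence of parameters has a subsequence that falls under exactly one of these cases. For the Laguerre ensemble the constants in (i) can be taken as in \eqref{eq:lagconst}, see Lemma \ref{lem:lag}. Hence we also obtain a single proof of Theorem \ref{thm:C} for all growth rates of $a_n$.

In case (iii), $\lambda_1$ has a Weibull limit if $0<\alpha_*<\infty$, and $-\lambda_1$ has a Gumbel limit if $\alpha_*=\infty$. For fixed $n$ and $\beta$, the Gaussian beta-ensemble is the total variation limit of rescaled Laguerre ensembles as $a\to\infty$. So its largest eigenvalue has Gumbel, Tracy--Widom or normal fluctuations according as $\beta_n$ tends to $0$, to a positive number or to $\infty$, at any rate.

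For fixed parameters and a fixed potential, soft edge universality was proved in \cite{BEY,KRV,BFG}, and hard edge universality for polynomial potentials in \cite{RW}; see also \cite{Kw}. Characterizations of the limits by loop equations were obtained in \cite{BH,Ri}. These works allow some potentials outside $\cV$, but they keep $\beta$ fixed and do not treat an edge that approaches the singularity of $x^{a_n}$. The transition from $\Bessel_{\beta,a}$ to $\Airy_\beta$ is studied in \cite{RR,DLV}.

At high temperature, Poisson statistics at the edge were known when $n\beta_n$ stays bounded \cite{Pa,La}, and when $\beta\to0$ after $n\to\infty$ \cite{AD,DL}. For mesoscopic statistics in the range $1/n\ll\beta_n\ll1$ see \cite{DLP}. The limit $\beta\to0$ of the stochastic Bessel operator was found by Dumaz and Magaldi \cite{DM}, who also proposed its description by exponential gaps. At low temperature, Gaussian limits were known when $\beta\to\infty$ is taken before $n\to\infty$ \cite{DE,AHV}.

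Our results concern the points only. In contrast with \cite{LVX,KRV,RW}, we do not prove convergence of operators. The method also gives no rate in Theorem \ref{thm:uniform}.

\subsection{Outline of the proof}

Given $\lambda_{K+1},\lambda_{K+2},\dots$, the lowest $K$ points again form an ensemble of type \eqref{eq:pdf} with a potential in $\cV$. In each regime we show that for large $K$ the conditioning matters only through deterministic constants.

\subsubsection*{Outline of the proof when $\beta_n$ stays away from $0$}

We define the centering and scaling through expectations in the ensemble itself, without using an equilibrium measure. The potential enters the loop equation through one random linear statistic. We control its covariances by monotone couplings, which replace the usual smoothness assumptions on $V$. A moment estimate in the style of Bourgade, Mody and Pain \cite{BMP} then locates the distant points of any subsequential limit. Two such limits are stochastically ordered after an arbitrarily small shift or dilation, so they coincide. (Uniqueness for the Gibbs property in the bulk is proved in \cite{As}.) Theorems \ref{thm:A} and \ref{thm:B} are used only to name the limits. When $\beta_n\to\infty$, we linearize the same loop equations and arrive at Stein's characterization of the normal law.

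\subsubsection*{Outline of the proof when $\beta_n\to0$}

Here the conditional law of the lowest $K$ points can be computed asymptotically, uniformly over $\cV$. The difficulty is that it has a random scale. We show that this scale is concentrated because the number of points below a given level has variance at most its mean.

\subsection*{Outline of the rest of the paper}

Section \ref{sec:prelim} collects our tools. Case (i) of Theorem \ref{thm:main} is proved in Section \ref{sec:soft}, cases (ii) and (vi) in Section \ref{sec:hard}, case (v) in Section \ref{sec:gauss}, and cases (iii) and (iv) in Section \ref{sec:hot}. Case (vii) is divided between Sections \ref{sec:hard} and \ref{sec:hot}. Theorem \ref{thm:uniform} is deduced in Section \ref{sec:uniform}. The Appendix proves three lemmas from Section \ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

We usually drop the index $n$, and we set
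\[
c=\tfrac2\beta-1,\qquad b=a-c=\tfrac2\beta(\alpha-1).
\]

\subsection{Regular potentials and log-concavity}

Call $V\in\cV$ \emph{regular} if $u$ is finite and smooth on $[0,\infty)$ and affine for large $x$. Away from at most one point, a general $u$ is an increasing limit of non-negative, convex, piecewise affine functions. Rounding their corners shows that, for fixed $n,\beta,a$, the law \eqref{eq:pdf} is a total variation limit of laws with regular potentials. \emph{In proving Theorem \ref{thm:main} we therefore assume that each $V_n$ is regular.} Then $V'$ and $V''$ are bounded for each $n$, and
\begin{equation}\label{eq:V}
V'=u/x\quad\text{and}\quad x^2V''=xu'-u\quad\text{are non-negative and non-decreasing.}
\end{equation}

The functions $V(e^y)$ and $-\log(e^{y'}-e^y)$ are convex. By Pr\'ekopa's theorem, $\log\lambda_1$ therefore has a log-concave density for all $V\in\cV$. In the same way, the smallest point of an ensemble with a log-concave weight has a log-concave density (compare \cite{BKM}). We use the following standard properties, see \cite{Bo,CS}.

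\begin{fact}\label{fact:lc}
If $X$ has a log-concave density, then $X^\circ$ has density at most $1$ and uniformly exponential tails, and $\Var H(X)\le12\Var(X)\,\ev|H'(X)|^2$ for Lipschitz $H$. If the $X_n$ have log-concave densities and converge in law to a non-constant $X$, then $X_n^\circ\to X^\circ$ in total variation.
\end{fact}

\subsection{Monotonicity and covariance bounds}

A \emph{weight} is a function $w$ with finite moments that is positive and continuous on an open interval and zero elsewhere. The \emph{ensemble with weight $w$} has density proportional to $\prod_{i<j}(x_j-x_i)^\beta\prod_i w(x_i)$ on $x_1<\dots<x_n$. We write $w\preceq\tilde w$ if $w(y)\tilde w(x)\le w(x)\tilde w(y)$ for all $x\le y$. Set $|\nabla\Phi|_1=\sum_i|\partial_i\Phi|$. Covariances of complex variables are taken to be bilinear.

\begin{lemma}\label{lem:mono}
(a) Any two coordinatewise increasing, square integrable functions of an ensemble have non-negative covariance.

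(b) If $w\preceq\tilde w$, then the two ensembles can be coupled so that $x_i\le\tilde x_i$ for all $i$. If also $\tilde w\preceq w(\cdot-\delta)$, then they can be coupled so that $x_i\le\tilde x_i\le x_i+\delta$ for all $i$.
\end{lemma}

We refer to (a) as \emph{association}. Part (b) gives two bounds of Helffer--Sj\"ostrand type.

\begin{lemma}\label{lem:cov}
Let $w=e^{-U}$ with $U$ convex, and let $\Phi$ be a Lipschitz function of the ensemble.

(a) Suppose that $U'$ is Lipschitz on $\R$, that $\Phi$ is bounded, and that $f$ is Lipschitz with $|f'|\le\kappa U''$. Then $|\Cov(\sum_if(x_i),\Phi)|\le4\kappa\,\ev|\nabla\Phi|_1$.

(b) If $|g|\le1$, then $|\Cov(g(x_1),\Phi)|\le4\sd(x_1)\,(\ev|\nabla\Phi|_1^2)^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:count}
If $\beta\le2$, then $N=\#\{i:x_i\le t\}$ satisfies $\Var N\le\ev N$.
\end{lemma}

Nikeghbali \cite{Ni} has shown that for every $\beta$ this count is distributed as a sum of independent Bernoulli variables, which implies Lemma \ref{lem:count}. The Appendix contains a short direct proof of what we need.

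\subsection{The loop equation}

Let $w=e^{-\beta W/2}$, let $\Phi$ be Lipschitz, and let $\psi$ be a smooth Lipschitz function such that $\psi w$ vanishes at the ends of the interval. Integration by parts gives
\begin{equation}\label{eq:loop}
\ev\Big[\Big(\sum_i\psi(x_i)W'(x_i)-2\sum_{i<j}\frac{\psi(x_i)-\psi(x_j)}{x_i-x_j}-\frac2\beta\sum_i\psi'(x_i)\Big)\Phi\Big]=\frac2\beta\,\ev\sum_i\psi(x_i)\partial_i\Phi .
\end{equation}
In all our applications $\psi W'$ grows at most linearly, so every term is integrable. For \eqref{eq:pdf} we have $W=\frac2\beta V-b\log x$.

\section{Proof of Theorem \ref{thm:main} in the case when $\beta_*>0$ and $a_*=\infty$}\label{sec:soft}

Here $c$ is bounded, $b\to\infty$, and $W$ is strictly convex. We allow $\beta_*=\infty$ for later use.

\subsection{Outline of the proof}

Take $\mu>0$ with $W'(\mu)<0$, take $\ell>0$, and put $L=\mu/\ell$. Let $\sW(x)=W(\mu+\ell x)$ for $x\ge0$, and continue $\sW$ to $x<0$ by its tangent line. In this section $x_1<\dots<x_n$ is the ensemble with weight $e^{-\beta\sW/2}$ on $\R$. Define
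\[
F=-\tfrac12\sW'(0)>0,\qquad \phi(x)=\frac{\sW'(x)+2F}{x}\ge0 .
\]
The function $\phi$ vanishes for $x<0$, and $x\phi(x)$ is non-decreasing. By \eqref{eq:V}, $(L+x)^2\sW''(x)$ is non-decreasing and at least $b$ on $x>0$, and $2F\le b/L$. Integrating, we get for $x>M\ge0$
\begin{equation}\label{eq:phi}
\sW''(M)\frac{(L+M)(x-M)}{L+x}\le x\phi(x)\le\sW''(x)\frac{x(L+x)}L,\qquad \phi(x)\ge\frac{2F}{L+x}.
\end{equation}

\begin{lemma}\label{lem:center}
For large $n$ we can choose $\mu$ and $\ell$ so that $L\ge1$ and
\begin{equation}\label{eq:norm}
\ev\sum_i\phi(x_i)=F^2,\qquad \ev\sum_{x_i>0}\frac{\phi(x_i)}{1+x_i}\le1,\quad\text{with equality if }L>1 .
\end{equation}
\end{lemma}

Fix this choice. For $\eta=\im z>0$ set
\[
s(z)=\sum_i\frac1{x_i-z}-F,\qquad f_z(x)=\frac{x\phi(x)}{x-z},\qquad P(z)=\sum_if_z(x_i)-F^2 .
\]
With $\psi(x)=1/(x-z)$, equation \eqref{eq:loop} reads
\begin{equation}\label{eq:softloop}
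\ev\big[(s^2+cs'+P)\Phi\big]=\frac2\beta\,\ev\sum_i\frac{\partial_i\Phi}{x_i-z}.
\end{equation}

\begin{proposition}\label{prop:flat}
Fix $z$ and $M$.

(a) All moments of $s(z)$ are bounded in $n$.

(b) $L\to\infty$ and $\sup_{[0,M]}\sW''\to0$.

(c) $\ev P(z)\to z$. Moreover, $\Cov(P(z),\Phi)\to0$ if each $\Phi=\Phi_n$ is bounded and Lipschitz, and $\ev|\Phi|^2+\ev|\nabla\Phi|_1$ is bounded in $n$.
\end{proposition}

\begin{proposition}\label{prop:softlimit}
The total variation distance between $(x_j)$ and $((\lambda_j-\mu)/\ell)$ tends to $0$. Every subsequence has a further subsequence along which $(s,(x_j)_j)$ converges in law. The limit, denoted by the same letters, has the following properties.

(a) $x_j-(3\pi j/2)^{2/3}\to0$ almost surely.

(b) $s'(z)=\sum_j(x_j-z)^{-2}$. As $r\to\infty$, $s(-r)\to-\infty$ almost surely and $s(\ii r)-\ii\sqrt{\ii r}\to0$ in probability.

(c) If $\beta_*=\infty$, then $s=-A'/A$ with $A(z)=\operatorname{Ai}(-z)$.
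\end{proposition}

\begin{lemma}\label{lem:lag}
For the Laguerre ensemble, $\mu=\mu_n+o(\ell_n)$ and $\ell\sim\ell_n$, with $\mu_n,\ell_n$ from \eqref{eq:lagconst}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Put $s_K(z)=s(z)-\sum_{j\le K}(x_j-z)^{-1}$. For finite $n$ and given $s_K$, the lowest $K$ points form an ensemble on $(-\infty,x_{K+1})$ whose weight satisfies $(\log w)'=-\beta s_K-\frac\beta2x\phi$. Realize a subsequential limit almost surely by Skorokhod's theorem. By Proposition \ref{prop:flat}(b), these weights converge pointwise after normalization. They are log-concave and the limit has $s_K(-\infty)=-\infty$, so they have a common exponentially decaying bound. Hence in the limit, given $s_K$, the lowest $K$ points form the $\beta_*$-ensemble with $(\log w)'=-\beta_*s_K$ on $(-\infty,x_{K+1})$.

Let $(s,x)$ and $(\tilde s,\tilde x)$ be two independent limits with the same $\beta_*$, possibly coming from different sequences of parameters and potentials. By Proposition \ref{prop:softlimit},
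\[
s(z)-\tilde s(z)=\sum_j\Big(\frac1{x_j-z}-\frac1{\tilde x_j-z}\Big),
\]
because the two sides have the same derivative and both vanish at $\ii\infty$. Also $\delta_K=\sup_{j>K}|x_j-\tilde x_j|\to0$ almost surely. For real $y<x_{K+1}$,
\[
s_K(y)-\tilde s_K(y-\delta_K)=\sum_{j>K}\Big(\frac1{x_j-y}-\frac1{\tilde x_j+\delta_K-y}\Big)\ge0 .
\]
Thus the conditional weights satisfy $w\preceq\tilde w(\cdot-\delta_K)$. Apply Lemma \ref{lem:mono}(b) given $s_K$ and $\tilde s_K$, and let $K\to\infty$. We get $\ev g(x)\le\ev g(\tilde x)$ for every bounded increasing Lipschitz function $g$ of finitely many coordinates. By symmetry equality holds, so the law of the limit depends only on $\beta_*$.

To identify it, take the Laguerre ensemble with $\beta=\beta_*$. For fixed $n$ and $a\to\infty$, the points $(\lambda_j-a)/\sqrt a$ converge in total variation to the points $g_j$ of Theorem \ref{thm:A}. At the same time $(\mu_n-a)/\sqrt a\to-2\sqrt n$ and $\ell_n/\sqrt a\to n^{-1/6}$ in \eqref{eq:lagconst}. If $a_n$ grows fast enough, then Lemma \ref{lem:lag} and Theorem \ref{thm:A} show that the limit is $\Airy_{\beta_*}$. Finally, $\ell/\mu=1/L\to0$.
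\end{proof}

\subsection{Centering and flatness of the potential}

Let $X=\ev\sum_ix_i$ and $B=n(n-1)+2n/\beta$, and take $n$ so large that $B\le2n^2$. Equation \eqref{eq:loop} with $\Phi=1$, and with $\psi=1$ or $\psi=x$, gives
\begin{equation}\label{eq:virial}
\ev\sum_ix_i\phi(x_i)=2nF,\qquad \ev\sum_ix_i^2\phi(x_i)=B+2FX .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
(B+2FX)\,\ev\sum_i\phi(x_i)\ge4n^2F^2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:center}]
The first condition in \eqref{eq:norm} does not depend on $\ell$, so fix $n$ and take $\ell=1$. Both of its sides are continuous in $\mu$.

Let $\mu$ increase to the minimizer of $W$. Then $F\to0$, and $X\le\ev\sum\lambda_i$ by Lemma \ref{lem:mono}(b). So \eqref{eq:CS} eventually gives $\ev\sum\phi(x_i)>F^2$.

Now let $\mu\to0$. Then $\mu F\to b/2$, and $(\mu+x_i)$ converges to $(\lambda_i)$ in total variation. For $x>0$ we have $\mu^2\phi(x)\le b\mu/(\mu+x)+\frac2\beta\mu^2\sup V''$. Hence $\mu^2\,\ev\sum\phi(x_i)\to0$, and the opposite inequality holds. Some intermediate $\mu$ gives equality.

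For this $\mu$, the second expectation in \eqref{eq:norm}, written in the variables with $\ell=1$, is $\ell^3\,\ev\sum\phi(x_i)/(\ell+x_i)$. This increases from $0$ to $\infty$ with $\ell$. Take $\ell$ to be the smaller of $\mu$ and the value at which it equals $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
(a) By \eqref{eq:norm} and \eqref{eq:phi},
\begin{equation}\label{eq:P}
\ev P(z)=z\,\ev\sum_i\frac{\phi(x_i)}{x_i-z}=O_z(1),\qquad |f_z'(x)|\le C_z\Big(\frac1{1+|x|}+\frac1L\Big)\sW''(x).
\end{equation}
Let $D=s^2+z$ and $\Phi=\bar D|D|^{2q-2}$ for an integer $q\ge1$. Since $\sum|x_i-z|^{-2}=\im s/\eta$, we have $|s'|\le\im s/\eta$ and $|\nabla\Phi|_1\le4q|D|^{2q-2}|s|\im s/\eta$. Then \eqref{eq:softloop} yields
\begin{equation}\label{eq:moment}
\begin{split}
\ev|D|^{2q}\le{}&\frac{|c|}\eta\,\ev\big[|D|^{2q-1}\im s\big]+\frac{8q}{\beta\eta^2}\,\ev\big[|D|^{2q-2}|s|\im s\big]\\
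&+|\ev P-z|\,\ev|D|^{2q-1}+|\Cov(P,\Phi)| .
\end{split}
\end{equation}
By \eqref{eq:P} and Lemma \ref{lem:cov}(a), the covariance is at most $C_z\ev|\nabla\Phi|_1$. As $|s|^2\le|D|+|z|$, the right side is at most $C_{z,q}\ev(1+|D|)^{2q-1/2}$. This proves (a). In particular $\sum(1+x_i^2)^{-1}=\im s(\ii)$ has bounded moments, and so does the number of points in any fixed bounded interval.

(b) Fix $M\ge1$ and let $\kappa=\sW''(M)$. It is enough to show that $\kappa\to0$, because $\kappa\ge b/(L+M)^2$ and $(L+x)^2\sW''$ is non-decreasing. Passing to a subsequence, we may assume that $F\to\infty$ or that $F$ is bounded.

Suppose that $F\to\infty$. Since $\ev\re s(\ii)$ is bounded, $\ev\sum_{x_i>2M}x_i^{-1}\ge F-C_M$. By \eqref{eq:phi} and \eqref{eq:norm}, $\ev\sum_{x_i>0}(L+x_i)^{-1}\le F/2$. Subtracting,
\[
\ev\sum_{x_i>2M}\frac L{x_i(L+x_i)}\ge\frac F2-C_M .
\]
For $x>2M$, \eqref{eq:phi} gives $\phi(x)/(1+x)\ge\kappa L/(4x(L+x))$. So \eqref{eq:norm} implies $\kappa(F/2-C_M)\le4$, and $\kappa\to0$.

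Suppose that $F$ is bounded. From \eqref{eq:norm} and \eqref{eq:CS} we get $2FX\ge2n^2\ge B$. If $r>0$ and $r\phi(r)\ge8F$, then \eqref{eq:virial} gives
\[
4FX\ge\ev\sum_ix_i^2\phi(x_i)\ge8F(X-nr),
\]
so $r\ge X/(2n)\ge n/(2F)$. By continuity, $r\phi(r)\le8F$ at $r=n/(2F)$, and this $r$ tends to infinity. Using \eqref{eq:phi} and $L+M\ge\sqrt{b/\kappa}$, we obtain
\[
16F\ge\kappa\min(L+M,r-M)\ge\min\big(\sqrt{\kappa b},\,\kappa(r-M)\big).
\]
Since $b\to\infty$, again $\kappa\to0$.

(c) Now \eqref{eq:norm} holds with equality, so
\[
\ev P(z)-z=z(z+1)\,\ev\sum_{x_i>0}\frac{\phi(x_i)}{(x_i-z)(1+x_i)} .
\]
The points below $M$ contribute $o(1)$ by (a) and (b), and the others contribute $O_z(1/M)$. Thus $\ev P(z)\to z$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Write $f_z=f^{\rm near}+f^{\rm far}$ with $f^{\rm near}=f_z\chi(\cdot/M)$. This function is supported in $[0,2M]$. By (b), \eqref{eq:phi} and \eqref{eq:P},
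\begin{equation}\label{eq:split}
\sup\big(|f^{\rm near}|+|(f^{\rm near})'|\big)\to0,\qquad |(f^{\rm far})'|\le C_z(M^{-1}+L^{-1})\sW'' .
\end{equation}
So $\sum f^{\rm near}(x_i)\to0$ in $L^2$. Apply Lemma \ref{lem:cov}(a) to $f^{\rm far}$, and let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{Subsequential limits}

\begin{proof}[Proof of Proposition \ref{prop:softlimit}]
The functions $s$ map the upper half-plane to itself, and $s(\ii)$ is tight. Along a subsequence we may therefore assume that they converge locally uniformly, almost surely. The counting measures then converge vaguely to a point configuration, and the convergence of $s$ extends to real arguments outside this configuration. By the Nevanlinna representation, the limit satisfies $s'(z)=\kappa_0+\sum(x_j-z)^{-2}$ with $\kappa_0\ge0$.

\emph{Local law.} Write $\|\cdot\|$ for the $L^{2q}$ norm. The second line of \eqref{eq:moment} vanishes in the limit. H\"older's inequality then gives, with $C$ independent of $z$,
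\[
\|D\|\le C\eta^{-1}\|s\|^{1/2}\|\im s\|^{1/2}.
\]
Assume that $\eta|z|^{1/2}\ge1$. From $\|s\|^2\le\|D\|+|z|$ we get $\|s\|\le C|z|^{1/2}$, and in particular $\kappa_0=0$. Let $m=\ii\sqrt z$, so that $D=(s-m)(s+m)$. When $\re z\ge0$ we have $|s+m|\ge\im m\ge|z|^{1/2}/2$, and hence
\begin{equation}\label{eq:local}
\|s(z)-m(z)\|\le C/\eta .
\end{equation}

At $z=-r+\ii$ with $r\geq1$, use $\im s\le\im m+\min|s\pm m|\le\im m+|D|/|m|$. This gives $\|\im s\|\le r^{-1/2}+Cr^{-1/4}\|\im s\|^{1/2}$, so $\|\im s\|\le Cr^{-1/2}$. A point in $[-r,-r+1]$ forces $\im s\ge1/2$. By the Borel--Cantelli lemma the limit has finitely many negative points. To the left of them $s$ is real and increasing. Also $s(-r)-s(-r+\ii)\to0$, while $\|D\|\le C\sqrt r$ shows that $|s(-r+\ii)|\to\infty$ in probability. Hence $s(-r)\to-\infty$, which completes (b).

\emph{Counting points.} Let $N(r)$ be the number of limit points in $(-\infty,r]$. Let $\Theta$ be a primitive of $s$ that is real to the left of all points. We use Pleijel's inequality
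\[
|\pi N(r)-\im\Theta(r+\ii\eta)|\le3\eta|s(r+\ii\eta)| .
\]
To check it, we may assume that $r$ is not a point. The left side is then $|\int_0^\eta\re s(r+\ii y)dy|$. Apply $0\le\theta-\sin\theta\cos\theta\le\frac\pi2\sin^2\theta$ with $\tan\theta=\eta/|x_j-r|$ to each point. It shows that the integral differs from $\eta\re s(r+\ii\eta)$ by at most $\frac\pi2\eta\im s(r+\ii\eta)$.

Take $\eta=r^{-1/4}$, and integrate \eqref{eq:local} along the segments joining $\ii$, $\ii r$, $r+\ii r$ and $r+\ii\eta$. For $r\ge1$ this gives
\[
\big\|\pi N(r)-\tfrac23r^{3/2}-\im\Theta(\ii)\big\|\le Cr^{1/4}.
\]
Take $q>12$, apply the Borel--Cantelli lemma along $r=\sqrt k$, and use the monotonicity of $N$. We get $\pi N(r)=\frac23r^{3/2}+O(r^{1/3})$ almost surely, which implies (a).

\emph{No point escapes to $-\infty$.} Fix $T,\eps>0$. By the above there is $r>0$ such that for large $n$, with probability at least $1-\eps$, the finite ensemble has no point in $[-r-1,-r]$ and satisfies $s(-r)<-T-1$. Let $J$ be the number of its points below $-r$. Given $J\ge1$ and all points except $x_J$, the point $x_J$ has a log-concave density on an interval ending at $-r$. Its logarithmic derivative at $-r$ is
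\[
-\beta\big(s(-r)-(x_J+r)^{-1}\big),
\]
which does not depend on $x_J$. On the event just described, this derivative exceeds $\beta T$ and $x_J<-r-1$. But when the derivative exceeds $\beta T$, the conditional probability of $x_J<-r-1$ is at most $e^{-\beta T}$. So $\pr(x_1<-r)\le\eps+e^{-\beta T}$. Together with vague convergence, this gives convergence of each $x_j$.

\emph{The case $\beta_*=\infty$.} Take $\Phi=\overline{s^2+cs'+z}$ in \eqref{eq:softloop}. By Proposition \ref{prop:flat} the limit satisfies $s^2-s'+z=0$. Hence $s=-A'/A$ with $A''+zA=0$, and the condition $s(-\infty)=-\infty$ selects $A(z)=\operatorname{Ai}(-z)$.

\emph{Total variation.} The density of $((\lambda_j-\mu)/\ell)$ with respect to the law of $(x_j)$ is proportional to
\begin{equation}\label{eq:ratio}
\prod_{x_i<0}\exp\big(-\tfrac\beta2[W(\mu+\ell x_i)-\sW(x_i)]\big)\le1,
\end{equation}
where $W=\infty$ on $(-\infty,0]$. By \eqref{eq:V}, the bracket is at most $2x_i^2\sW''(0+)$ when $x_i\ge-L/2$. So \eqref{eq:ratio} tends to $1$ in probability if $\beta_*<\infty$. If $\beta_*=\infty$, the product is empty with probability tending to one, since the zeros of $A$ are positive.
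\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lag}]
Let $\zeta=\mu+\ell z$, $S(\zeta)=\sum(\lambda_i-\zeta)^{-1}$ and $\zeta_\pm=(\sqrt{n+b}\pm\sqrt n)^2$. Equation \eqref{eq:loop} with $\psi=x/(x-\zeta)$ and $\Phi=1$ gives
\[
\ev\big[(S+\tfrac12W'(\zeta))^2+cS'\big]=\frac{(\zeta-\zeta_-)(\zeta-\zeta_+)}{4\zeta^2}.
\]
We have $\frac\ell2W'(\zeta)+F=bz/(2L(L+z))\to0$. By \eqref{eq:softloop}, \eqref{eq:ratio} and Proposition \ref{prop:flat}, $\ell^2$ times the left side tends to $-z$. With $z_\pm=(\zeta_\pm-\mu)/\ell$ this means that
\[
\frac{\ell^4}{4\mu^2}(z-z_-)(z-z_+)\to-z .
\]
Comparing coefficients gives $z_-\to0$ and $\ell^3(\zeta_+-\zeta_-)\sim4\mu^2$. This is the claim with $b$ in place of $a$. Since $a-b$ is bounded, replacing $b$ by $a$ moves $\zeta_-$ by $O(\sqrt{\mu_n/(n+a)})=O(a^{-1/3}\ell_n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} in the case when $\beta_*>0$ and $a_*<\infty$}\label{sec:hard}

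\subsection{Outline of the proof}

Now $b$ and $c$ are bounded. Put $\ell^{-1}=\frac2\beta\ev\sum V'(\lambda_i)$, which equals $n$ for the Laguerre ensemble. Let $x_i=\lambda_i/\ell$, and write $V$ and $u$ also for the rescaled functions. For $t>0$ set
\[
p_i=\frac t{x_i+t},\quad N_t=\sum_ip_i,\quad R_t=\sum_ip_i^2,\quad Q_t=\frac2\beta\sum_iV'(x_i)(1-p_i).
\]
The scaling is chosen so that $Q_0=\frac2\beta\sum V'(x_i)$ has mean $1$. With $\psi=tx/(x+t)$, equation \eqref{eq:loop} becomes
\begin{equation}\label{eq:hardloop}
\ev\big[(N_t^2+bN_t+cR_t-tQ_t)\Phi\big]=-\frac2\beta\,\ev\sum_ip_ix_i\partial_i\Phi .
\end{equation}

\begin{proposition}\label{prop:hard}
For fixed $t$ and $M$, all moments of $N_t$ are bounded and $V'(M)/\beta\to0$. Every subsequence has a further subsequence along which $((1+x_j)^{-1})_j$ converges in law in $\ell^1$. The limit points $0\le x_1\le x_2\le\cdots$ satisfy the following almost surely.

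(a) $x_j\sim(\pi j/2)^2$ and $x_2>0$. If $a_*>-1$, then $x_1>0$.

(b) If $\beta_*=\infty$, the points are deterministic and distinct. If in addition $a_*=-1$, then $x_1=0$ and $\sum_{j\ge2}x_j^{-1}=\frac12$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Given $(x_j)_{j>K}$, the lowest $K$ points have weight $x^{\alpha-1}e^{-V(x)}\prod_{j>K}(1-x/x_j)_+^\beta$. By Proposition \ref{prop:hard} and dominated convergence, the same holds in any subsequential limit, with $\alpha_*$, $\beta_*$ and $V=0$. For two independent limits, $\delta_K=\sup_{j>K}|\log(x_j/\tilde x_j)|$ tends to $0$, and their conditional weights satisfy $w\preceq\tilde w(e^{-\delta_K}\cdot)$. As in the proof of (i), the limit depends only on $(\beta_*,a_*)$. Theorem \ref{thm:B} identifies it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(vi), and of (vii) when $\beta_*>0$]
In both cases $a_*=-1$. Realize a subsequential limit almost surely. Given $(x_j)_{j\ge2}$, the variable $y=\beta x_1/2$ has density proportional to $y^{\alpha-1}h(y)$, where
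\[
h(y)=e^{-V(2y/\beta)}\prod_{j\ge2}\Big(1-\frac{2y}{\beta x_j}\Big)_+^\beta\le\exp\Big(-2y\sum_{j\ge2}x_j^{-1}\Big).
\]
The function $h$ is non-increasing. It converges pointwise to a continuous function equal to $1$ at $0$, and this function is $e^{-y}$ when $\beta_*=\infty$. This proves (vi) with $\ell_n=2\ell/\beta$. If $\alpha\to0$, then the density of $v=y^\alpha$ is proportional to $h(v^{1/\alpha})$, which tends to $\ind_{v<1}$ in $L^1$. This proves (vii) with the same $\ell_n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hard}}

Write $N=N_t$. The constants $C$ do not depend on $n$ or $t$. In each coordinate $N$ is decreasing and $Q_t$ is increasing. By \eqref{eq:V} and Chebyshev's sum inequality, $Q_0(1-N/n)\le Q_t\le Q_0$. Association therefore gives
\[
1-\ev N/n\le\ev Q_t\le1,\qquad \ev[Q_tN^q]\le\ev N^q .
\]
With $\Phi=N^q$, \eqref{eq:hardloop} yields $\ev N^{q+2}\le C\ev N^{q+1}+(t+Cq)\ev N^q$. So all moments are bounded, and $\ev N^2\le C(1+t)$. At most $2N_M$ points lie below $M$. Hence $\frac2\beta V'(M)(n-2\ev N_M)\le1$, and $V'(M)/\beta\to0$.

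Next take $\Phi=N$. Association gives $\Cov(Q_t,N)\le0$ and $0\le\Cov(R_t,N)\le2\Var N$. Therefore
\[
\ev\big[(N+\ev N)(N-\ev N)^2\big]=\Cov(N^2,N)\le C\Var N+\tfrac2\beta\ev N .
\]
The left side is at least $\ev N\Var N$, and also at least $(\Var N)^{3/2}$. It follows that, for a constant $C_0$,
\begin{equation}\label{eq:var}
\Var N\le C_0,\qquad\text{and}\qquad \Var N\le4/\beta\quad\text{if }\ev N\ge C_0 .
\end{equation}

The measures $\sum_i(1+x_i)^{-1}\delta_{x_i}$ on $[0,\infty]$ have tight total mass, so they converge in law along a subsequence. An atom at $\infty$ would make the limit of $N_t$ grow linearly in $t$, contradicting $\ev N_t^2\le C(1+t)$. This gives the convergence in $\ell^1$. Let $b_*,c_*$ be the limits of $b,c$. In the limit,
\begin{equation}\label{eq:mean}
\ev[N_t^2+b_*N_t+c_*R_t]=t .
\end{equation}
With \eqref{eq:var} this shows that $\ev(N_t-\sqrt t)^2\le C$. By the Borel--Cantelli lemma along $t=k^2$ and monotonicity, $N_t\sim\sqrt t$ almost surely. Karamata's Tauberian theorem for Stieltjes transforms \cite[Theorem 1.7.4]{BGT} turns $\sum(x_j+t)^{-1}\sim t^{-1/2}$ into $\#\{j:x_j\le r\}\sim\frac2\pi\sqrt r$.

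Let $N_0$ be the number of limit points at $0$. Letting $t\to0$ in \eqref{eq:mean} gives $\ev[N_0(N_0+a_*)]=0$. So $N_0\le1$, and $N_0=0$ if $a_*>-1$. This proves (a).

If $\beta_*=\infty$, then \eqref{eq:var} shows that the limit $N_t$ is deterministic for large $t$. By analytic continuation the points are deterministic, and
\[
N_t^2+(a_*+1)N_t-R_t=t
\]
as meromorphic functions. A multiple point $x>0$ would create a double pole at $-x$, so the points are distinct. If $a_*=-1$, the identity reads $2\sum_{i<j}p_ip_j=t$. Letting $t\to0$ forces $x_1=0$ and $2\sum_{j\ge2}x_j^{-1}=1$. \qed

\section{Proof of Theorem \ref{thm:main} in the case when $\beta_*=\alpha_*=\infty$}\label{sec:gauss}

We use the ensemble $(x_j)$ of Section \ref{sec:soft} if $a_*=\infty$, and that of Section \ref{sec:hard} otherwise. Both have log-concave weights. Let $\tau=\sd(x_1)$ and $\xi=x_1^\circ$. For real $g\in C^1$ with $|g|,|g'|\le1$, put $\cE(\Phi)=\tau^{-1}\Cov(\Phi,g(\xi))$. Lemma \ref{lem:cov}(b) says that
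\begin{equation}\label{eq:E}
|\cE(\Phi)|\le4(\ev|\nabla\Phi|_1^2)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:stein}
Suppose that there are numbers $\theta_n>0$ and, for each $z$ in some set, Lipschitz functions $\Phi_z=\Phi_{n,z}$, a deterministic $d(z)\in\ell^1$ and a constant $\kappa_z\ne0$, such that

(a) $\ev|\nabla\Phi_z-d(z)|_1^2\to0$;

(b) $\cE(\Phi_z)=\theta_n\kappa_z\ev g'(\xi)+o(1+\theta_n)$ for every $g$ as above;

(c) the only bounded sequence $h$ with $\sum_jh_jd_j(z)=0$ for all $z$ is $h=0$.

\noindent Then $\xi\Rightarrow N(0,1)$.
\end{lemma}

\begin{proof}
For $g=\tanh$, the mean $\ev g'(\xi)$ is bounded below. So (a), (b) and \eqref{eq:E} show that $\theta_n$ is bounded. Let $\xi_*$ be a subsequential limit of $\xi$. By Fact \ref{fact:lc} it has variance $1$.

Suppose that $\ev g'(\xi_*)=0$. By \eqref{eq:E}, along a further subsequence $\cE(x_j)\to h_j$ for each $j$, with $|h_j|\le4$. Apply \eqref{eq:E} to $\Phi_z-\sum_{j\le J}d_j(z)x_j$, and let $n\to\infty$ and then $J\to\infty$. This gives $\sum_jh_jd_j(z)=\lim\cE(\Phi_z)=0$. By (c), $\ev[\xi_*g(\xi_*)]=h_1=0$.

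Hence the linear functional $g\mapsto\ev[\xi_*g(\xi_*)]$ is a constant multiple of $g\mapsto\ev g'(\xi_*)$. Testing with sines and cosines shows that $\xi_*$ is a centered Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(v) when $a_*=\infty$]
Take $\Phi_z=s(z)^2+cs'(z)$ and $\theta_n=2/(\beta\tau^2)$. By Proposition \ref{prop:softlimit}, $x_j$ converges to the $j$th zero $\omega_j$ of $A$. The sum $\sum|x_j-z|^{-2}$ also converges to the corresponding sum over the zeros. Scheff\'e's lemma and the moment bounds give (a), with
\[
d_j(z)=2\frac{A'(z)}{A(z)}(\omega_j-z)^{-2}+2(\omega_j-z)^{-3}.
\]

In the decomposition \eqref{eq:split}, apply \eqref{eq:E} to $f^{\rm near}$ and Lemma \ref{lem:cov}(a) to $f^{\rm far}$. We get $|\cE(P)|\le o(1)+C_z\theta_n(M^{-1}+L^{-1})$ for every $M$. Now \eqref{eq:softloop} with $\Phi=g(\xi)$ gives (b), with $\kappa_z=(\omega_1-z)^{-1}$.

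For (c), put $v(z)=\sum h_j(\omega_j-z)^{-2}$. The hypothesis says that $(A^2v)'=0$. Both $A$ and $v$ vanish at $-\infty$, so $v=0$ and $h=0$.

Thus $\xi\Rightarrow N(0,1)$, and Proposition \ref{prop:softlimit} transfers this to $\lambda_1$. The ratio of scale to centering is $\tau/(L+\ev x_1)$. It tends to $0$ because $x_1$ is log-concave and tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(v) when $a_*<\infty$]
By Pr\'ekopa's theorem, the density of $x_1$ is $x^{\alpha-1}$ times a log-concave function. The Brascamp--Lieb variance inequality gives $\tau^2\le\ev x_1^2/(\alpha-1)$, so $\tau/\ev x_1\to0$.

Pass to a subsequence as in Proposition \ref{prop:hard}, and call the limit points $\omega_j$. Take $\Phi_t=N_t^2+bN_t+cR_t$ and $\theta_n=2\ev x_1/(\beta\tau^2)$. Then (a) holds with
\[
d_j(t)=-t^{-1}p_j^2(2N_t+a_*+1-2p_j),
\]
evaluated at the limit points.

We have $Q_t=\sum f(x_i)$, where $f=\frac2\beta u/(x+t)$ satisfies $0\le f'\le\frac2\beta u'/(x+t)$. Write $f=f(\cdot\wedge M)+f^{\rm far}$. By convexity $u'(M)\le2V'(2M)=o(\beta)$. So by \eqref{eq:E}, the first part contributes $o(1)$ to $\cE(Q_t)$. For the second part, $\xi\pm g(\xi)$ is increasing, and association gives
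\[
\Big|\Cov\Big(\sum f^{\rm far}(x_i),g(\xi)\Big)\Big|\le\frac2{\beta M}\Cov\Big(\sum u(x_i),\xi\Big)=\frac{2\ev x_1}{\beta M\tau}.
\]
The equality is \eqref{eq:loop} with $\psi=x$. Hence $\cE(Q_t)=o(1+\theta_n)$. Since $x_1/\ev x_1\to1$ in $L^2$, \eqref{eq:hardloop} gives (b) with $\kappa_t=-t/(\omega_1+t)$.

For (c), put $v(t)=\sum h_j(\omega_j+t)^{-2}$. The hypothesis is $tv'+(2N_t+a_*+1)v=0$. If $a_*>-1$, then $v=Ct^{-a_*-1}\prod_j(1+t/\omega_j)^{-2}$. As $v$ is bounded near $0$, we get $C=0$. If $a_*=-1$, then $v=Ct^{-2}\prod_{j\ge2}(1+t/\omega_j)^{-2}$, which has residue $-C$ at $0$. As $v$ has no residues, again $C=0$. The $\omega_j$ are distinct, so $h=0$, and Lemma \ref{lem:stein} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main} in the case when $\beta_*=0$}\label{sec:hot}

Condition on $(\lambda_j)_{j>K}$. The lowest $K$ points then have the law \eqref{eq:pdf} with the random potential
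\[
\tilde V(x)=V(x)-\beta\sum_{j>K}\log(1-x/\lambda_j),\qquad 0\le x<\lambda_{K+1}.
\]
The function $\tilde u=x\tilde V'$ is smooth and convex, and increases from $0$ to $\infty$. Hence for every $y$,
\begin{equation}\label{eq:growth}
\tilde u(e^{y+r})\le e^r\tilde u(e^y)\quad(r\le0),\qquad \tilde u(e^{y+r})\ge e^r\tilde u(e^y)\quad(r\ge0).
\end{equation}
The variables $y_j=\log\lambda_j$, $j\le K$, have conditional density proportional to
\begin{equation}\label{eq:logpdf}
\prod_{i<j}(e^{y_j}-e^{y_i})^\beta\prod_j\rho(y_j),
\end{equation}
where $\rho$ is the log-concave probability density proportional to $\exp(\alpha y-\tilde V(e^y))$. Let $N(y)=\#\{j\le n:\log\lambda_j\le y\}$. For $0<r<n$ define the deterministic level $t_r$ by $\ev N(t_r)=r$.

\subsection{Exponential gaps}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv), and of (vii) when $\beta_*=0$]
Fix $K\ge2$, and define $y_*$ by $\tilde u(e^{y_*})=\beta$. Use the coordinates
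\[
g_j=\tfrac\beta2j(j+a)(y_{j+1}-y_j)\quad(j<K),\qquad v=\tfrac\beta2(y_K-y_*).
\]
In these coordinates, \eqref{eq:logpdf} is proportional to
\[
e^{-\sum g_j}\,e^{K(K+a)v}\cdot\prod_{i<j}(1-e^{y_i-y_j})^\beta\prod_je^{-\tilde V(e^{y_j})}.
\]
By \eqref{eq:growth}, $\tilde V(e^{y_*+r})$ is at most $\beta$ for $r\le0$, and at least $\beta r^2/2$ for $r\ge0$. So the factor after the dot tends to $\ind_{v<0}$ almost everywhere, uniformly in $\tilde V$, and it is at most $\exp(-2v_+^2/\beta)$. By dominated convergence, $(g_j)_{j<K}\Rightarrow(\mathbf e_j)_{j<K}$. This holds for every $K$.

By Lemma \ref{lem:count} and Chebyshev's inequality, $y_K\le t_{2K}\le y_{3K}$ with probability at least $1-2/K$. On this event, for $j<K$,
\[
0\le\frac\beta2(t_{2K}-y_j)-\sum_{k=j}^{K-1}\frac{g_k}{k(k+a)}\le\sum_{k=K}^{3K-1}\frac{g_k}{k(k+a)} .
\]
Let $K=K_n\to\infty$ slowly enough, and put $\log\ell_n=t_{2K}$. This gives (iv). If $a_*=-1$, take $j=1$ and multiply by $a+1$ to obtain (vii).
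\end{proof}

\subsection{Poisson statistics}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
\emph{Conditional independence.} The mode of $\rho$ is the point where $\tilde u=\alpha$. Using \eqref{eq:growth} at this point and Fact \ref{fact:lc}, we can bound the standard deviation $\sigma$ of $\rho$:
\[
\sigma\le\frac1{\sup\rho}\le\int_\R e^{\alpha(1+r-e^r)}dr\le C(1+\alpha^{-1}).
\]
Since $\beta\to0$ and $\beta/\alpha\to0$, we have $\beta(1+\sigma)\to0$ uniformly in $\tilde V$.

Let $Y,Y'$ be independent with density $\rho$, and let $Z,Z'$ be their standardizations. From $e^{-1}\le(1-e^{-r})/\min(r,1)\le1$ we get
\[
\big|\log|e^Y-e^{Y'}|-\ev Y-\log\min(\sigma,1)\big|\le\sigma(|Z|+|Z'|)+\big|\log|Z-Z'|\big|+1 .
\]
By Fact \ref{fact:lc}, $|Z|$ and $|\log|Z-Z'||$ have uniformly exponential tails. So for fixed $K$, the first product in \eqref{eq:logpdf}, divided by a suitable constant, tends to $1$ in $L^1(\rho^{\otimes K})$ uniformly in $\tilde V$. Choose $K=K_n\to\infty$ slowly enough. Then the conditional law of $y_1,\dots,y_K$ is within total variation distance $o(K^{-2})$ of the order statistics of $K$ independent samples from $\rho$.

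\emph{The scale is deterministic.} Let $G$ be the random distribution function of $\rho$. The previous step shows that
\begin{equation}\label{eq:pois}
(KG(y_j))_j\Rightarrow(\mathbf e_1+\dots+\mathbf e_j)_j .
\end{equation}
Fix $r>0$ and write $N=N(t_r)$. Conditionally, $N\wedge K$ is within distance $o(K^{-2})$ of the binomial law with parameters $K$ and $G(t_r)$. Lemma \ref{lem:count} gives $\ev N(N-1)\le r^2$, and so $\ev(N\wedge K)\to r$. Comparing the first two factorial moments,
\[
\ev[KG(t_r)]\to r,\qquad \limsup\ev[(KG(t_r))^2]\le r^2 .
\]
Thus $KG(t_r)\to r$ in probability for every $r>0$.

\emph{The shape of the tail.} We check a von Mises condition. The function $q=(\log\rho)'=\alpha-\tilde u(e^y)$ is decreasing and concave. Therefore $\rho(y+v)/\rho(y)$ is at most $\exp(q(y)v+q'(y)v^2/2)$ for $v>0$, and at least this quantity for $v<0$. It follows that
\[
G(y)\ge\pr\big(N(0,1)>q(y)/|q'(y)|^{1/2}\big).
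\]
So on the half-line where $G\le K^{-1/2}$ we have $q>0$ and $|q'|\le\eps_nq^2$, with a deterministic $\eps_n\to0$. Integration by parts gives $G=\rho/q-\int_{-\infty}^y\rho\,(1/q)'$. Hence on this half-line,
\[
q\le(\log G)'\le(1+\eps_n)q,\qquad |(\log q)'|\le\eps_n(\log G)' .
\]
Put $\gamma=q(t_1)$. These inequalities and $KG(t_1)\to1$ show that $\gamma(y-t_1)-\log(KG(y))\to0$ in probability, uniformly over those $y$ for which $KG(y)$ lies in a fixed compact subset of $(0,\infty)$.

Taking $y=t_2$, we see that $\gamma/\gamma_n\to1$ in probability for the deterministic sequence $\gamma_n=\log2/(t_2-t_1)$. Taking $y=y_j$ and using \eqref{eq:pois}, we obtain the stated convergence with $\log\ell_n=t_1$.

Finally, $\tilde u\le x\tilde u'$ gives $0\le\alpha-\gamma\le|q'(t_1)|\le\eps_n\gamma^2$ with probability tending to one. So $\gamma_n\sim\alpha_n$ if $\alpha_*<\infty$, and $\gamma_n\to\infty$ otherwise.
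\end{proof}

\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

In each case of Theorem \ref{thm:main}, an increasing affine function of $\log\lambda_1$ has a non-constant limit. In (i) and (v) this uses $\ell_n/\mu_n\to0$. By Fact \ref{fact:lc}, $(\log\lambda_1)^\circ$ then converges in total variation to a law that depends only on $(\beta_*,a_*,\alpha_*)$. The same is true along any subsequence of sizes.

Suppose that Theorem \ref{thm:uniform} fails. Then there are $\eps>0$, sizes $n_k\uparrow\infty$ and parameters $(\beta_k,a_k,V_k)$ for which the distance exceeds $\eps$. We may assume that $\beta_k$, $a_k$ and $\alpha_k$ converge in the extended sense. By Theorem \ref{thm:B} and Fact \ref{fact:lc}, we can choose $n_k'\uparrow\infty$ so that, for the Laguerre ensemble with parameters $(n_k',\beta_k,a_k)$, the law of $(\log\lambda_1)^\circ$ is within $1/k$ of that of $(\log\Lambda_{\beta_k,a_k})^\circ$. By the first paragraph, the two sequences of ensembles have the same total variation limit for $(\log\lambda_1)^\circ$. This is a contradiction. \qed

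\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
The kernel $(y-x)_+^\beta$ is totally positive of order two. So the density of an ensemble is log-supermodular, and (a) is the FKG inequality \cite{KR}.

For (b) we use Holley's coupling \cite{Ho}. Run the Gibbs samplers of the two ensembles, updating the coordinates in cyclic order. At each step use the same uniform variable in the two conditional quantile functions. The conditional density of the $i$th point is proportional to
\[
w(y)\prod_{j<i}(y-x_j)_+^\beta\prod_{j>i}(x_j-y)_+^\beta .
\]
In the order $\preceq$, and hence stochastically, it increases with $w$ and with each $x_j$. So the updates preserve $x\le\tilde x$. The process $x+\delta$ is the sampler for $w(\cdot-\delta)$ driven by the same uniform variables. Under the second assumption, the updates therefore also preserve $\tilde x\le x+\delta$.

Start from configurations that satisfy the required inequalities. Each density is positive and continuous on an open convex set, and each sampler converges in law to its ensemble \cite{RS}. Any limit point of the joint laws is the desired coupling.
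\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
(a) Split $f'$ into the positive and negative parts of its real and imaginary parts. It is then enough to prove the bound $\ev|\nabla\Phi|_1$ when $f'=\vartheta U''$ with $0\le\vartheta\le1$. Define $f_\delta$ by $f_\delta(0)=f(0)$ and
\[
f_\delta'(x)=\vartheta(x)\,\frac{U'(x)-U'(x-\delta)}\delta .
\]
Then $\tilde w=we^{\delta f_\delta}$ satisfies $w\preceq\tilde w\preceq w(\cdot-\delta)$. The $f_\delta$ are uniformly Lipschitz and tend to $f$ as $\delta\to0$, and $w$ has exponential tails. So
\[
\delta^{-1}\ev[\Phi(\tilde x)-\Phi(x)]\to\Cov\Big(\sum f(x_i),\Phi\Big).
\]
In the coupling of Lemma \ref{lem:mono}(b) no coordinate moves by more than $\delta$. Since $\Phi$ is differentiable almost everywhere, dominated convergence bounds the limit by $\ev|\nabla\Phi|_1$.

(b) Given $x_1=t$, the other points have weight $w_t(x)=(x-t)_+^\beta w(x)$. Since $U$ is convex, $w_t\preceq w_{t+\delta}\preceq w_t(\cdot-\delta)$. By the same coupling, $H(t)=\ev[\Phi\mid x_1=t]$ is Lipschitz, with $|H'(t)|\le\ev[|\nabla\Phi|_1\mid x_1=t]$ almost everywhere. The Poincar\'e inequality in Fact \ref{fact:lc} finishes the proof.
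\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
The argument follows the treatment of powers of determinantal measures in \cite{ALOV}. By approximation, we may replace $w\,dx$ by positive masses $w_i$ at finitely many distinct sites $z_i$, at least $n$ of them on each side of $t$. Consider the polynomial
\[
\sum_{|I|=n}\ \prod_{\{i,j\}\subset I}|z_i-z_j|^\beta\prod_{i\in I}w_iX_i .
\]
Its support is a uniform matroid. After $n-2$ differentiations, its Hessian has the form $(h_ih_j|z_i-z_j|^\beta)$ with $h_i\ge0$. This matrix has at most one positive eigenvalue, because $|x-y|^\beta$ is conditionally negative definite for $\beta\le2$. These two properties mean that the polynomial is Lorentzian \cite[Section 2]{BrH}.

Substitute one variable for the sites in $(-\infty,t]$ and another for the remaining sites. The result is again Lorentzian, which for two variables means that $\pr(N=k)/\binom nk$ is log-concave in $k$ \cite[Section 2]{BrH}. Hence $r(k)=(k+1)\pr(N=k+1)/\pr(N=k)$ is non-increasing, and
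\[
\ev N(N-1)=\ev[Nr(N)]\le\ev N\,\ev r(N)=(\ev N)^2 .\qedhere
\]
\end{proof}

\end{document}
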